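\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{\bf Genetic mixing in biological invasions\\ with fat-tailed dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long-time genetic composition of a population that obeys the Fisher-KPP equation with nonlocal dispersal and starts from a compactly supported founder. If the dispersal kernel has no exponential moment in any direction, every neutral fraction of the founder ends up in a fixed proportion of the population, uniformly in space. This proportion is given by an explicit formula. Moreover, any two invasions coincide at large times after an explicit shift in time. Both statements fail as soon as the kernel has an exponential moment in one direction.

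The results hold in every dimension, and the tail of the kernel need not be regular, monotone or subexponential. The proof shows that, in any long initial period, the ancestor of a typical individual made exactly one very long jump.
\end{abstract}

\tableofcontents

\section{Neutral fractions and long-distance dispersal}

Range expansions usually erode genetic diversity. The few individuals at the edge of a population colonise the empty habitat, and the territory splits into sectors of different composition \cite{HN}. Rare dispersal events of long range may counteract this effect, and simulations indicate that the outcome depends on the tail of the dispersal kernel \cite{FKL,PH}. This paper settles the question for the integro-differential Fisher-KPP model with a localised founder.

\subsection{The model}

The density $u(t,x)$ of the population solves
\begin{equation}\label{eq:u}
\partial_tu=\J u+f(u)\quad(t>0,\ x\in\RR^N),\qquad \J u:=J*u-Du,\quad D:=\int_{\RR^N}J .
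\end{equation}
Throughout the paper, the kernel $J$ is even, measurable, bounded from below by a positive constant near the origin, and satisfies
\begin{equation}\label{eq:J}
0\leq J(x)\leq C(1+|x|)^{-N-\alpha}\quad\text{for some }\alpha>0.
\end{equation}
We call it \emph{fat-tailed} if
\begin{equation}\label{eq:fat}
\int_{\RR^N}J(x)e^{\lambda\cdot x}dx=+\infty\quad\text{for all }\lambda\in\RR^N\setminus\{0\}.
\end{equation}
The reaction is $f(u)=ug(u)$, where the per capita growth rate $g\in C^1([0,1])$ satisfies
\begin{equation}\label{eq:g}
g\text{ is non-increasing},\qquad g(0)=1,\qquad g(1)=0,\qquad g'(1)<0.
\end{equation}
The condition $g(0)=1$ only fixes the unit of time. A \emph{founder} is a continuous, compactly supported initial datum $u_0\not\equiv0$ with $0\leq u_0\leq1$.

A \emph{neutral fraction} of $u$ is a subpopulation that disperses and reproduces like everyone else. Its density $v$ solves the linear equation
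\begin{equation}\label{eq:v}
\partial_tv=\J v+g(u)v\quad(t>0,\ x\in\RR^N),
\end{equation}
with a continuous initial datum $0\leq v_0\leq u_0$. Thus $0\leq v\leq u$, and $u$ is a fraction of itself.

\subsection{Inside dynamics and accelerating fronts}

The mathematical study of neutral fractions, or inside dynamics, was initiated by Garnier, Giletti, Hamel and Roques \cite{GGHR} for travelling fronts with local diffusion. A pulled front leaves every localised fraction behind. In a pushed front, each fraction converges in the moving frame to an explicit proportion of the front. Marculis, Lui and Lewis \cite{MLL} studied integrodifference equations with thin-tailed kernels from the same point of view.

With a fat-tailed kernel the invasion accelerates (Garnier \cite{G}), and there is no moving frame in which to linearise. The closest work to ours is that of Bonnefon, Coville, Garnier and Roques \cite{BCGR}. They extended the notion of a pushed solution to this setting and, on the line and for the Cauchy kernel, proved that fractions persist at the front. For other fat-tailed kernels their evidence is numerical. To our knowledge, it has remained open whether fractions persist for a general fat-tailed kernel. It has also remained open, even for the Cauchy kernel, whether their proportions converge, and to what.

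A related question is how much the total density remembers of the founder. With the Laplacian, the front carries a shift that depends on the direction and need not be constant \cite{R,RRR}. With the fractional Laplacian, Roquejoffre and Tarfulea \cite{RT} proved that the solution flattens and converges, in self-similar variables, to a radial profile that depends on $u_0$ through one constant. For integrable kernels, the position of the front has been studied under regularity hypotheses on the tail \cite{G,BGHP,FKT,Hu}, and flattening estimates appear in \cite{BCL}.

\medskip
Section~\ref{s2} states our results. Section~\ref{s3} gathers the estimates that follow from comparison arguments, and treats kernels with an exponential moment. Section~\ref{s4} describes the ancestral lineages, and Section~\ref{s5} deduces the convergence theorems. We comment on the results in Section~\ref{s6}. One technical estimate is postponed to the Appendix.

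\section{Main results}\label{s2}

\subsection{The composition of the population}

To a fraction $v$ we associate its discounted cumulative mass
\begin{equation}\label{eq:I}
I(v):=\int_0^{+\infty}e^{-s}\int_{\RR^N}v(s,y)\,dy\,ds .
\end{equation}
This number is finite, see Section~\ref{s31}, and it is positive unless $v_0\equiv0$.

\begin{Th}\label{th:mix}
Assume that $J$ is fat-tailed. Let $u$ be the solution of \eqref{eq:u} issued from a founder, and let $v$ be a neutral fraction of $u$. Then
\[
\lim_{t\to+\infty}\ \sup_{x\in\RR^N}\big|v(t,x)-p\,u(t,x)\big|=0,\qquad\text{where }\ p:=\frac{I(v)}{I(u)}.
\]
\end{Th}

In particular, on any level set $\{u(t,\cdot)=h\}$, $0<h<1$, every non-zero fraction tends to $ph>0$. So the invasion is pushed for every fat-tailed kernel. The limit is the same in all directions, at the front and behind it: there are no sectors. By squeezing between continuous data, the theorem also holds for $v_0=u_0\one_A$ when $\partial A$ has measure zero.

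\subsection{The memory of the founder}

The quantity $I$ also governs the total density.

\begin{Th}\label{th:shift}
Assume that $J$ is fat-tailed. Let $u$ and $\tilde u$ be the solutions of \eqref{eq:u} issued from two founders. Then
\[
\lim_{t\to+\infty}\ \sup_{x\in\RR^N}\big|u(t,x)-\tilde u(t+\sigma,x)\big|=0,\qquad\text{where }\ \sigma:=\ln\frac{I(u)}{I(\tilde u)}.
\]
\end{Th}

Thus the shape and the position of the founder are forgotten, and only the number $I(u)$ remains. If $J$ is radial, taking $\tilde u_0$ radial shows that every invasion becomes radially symmetric. Theorems~\ref{th:mix} and~\ref{th:shift} are proved in Section~\ref{s52}.

\subsection{Necessity of fat tails}

\begin{Th}\label{th:thin}
Assume that $J$ is not fat-tailed. Then there are a founder and a neutral fraction for which $v-pu$ does not tend to $0$ uniformly, whatever the constant $p$. There are also two founders, translates of one another, for which the conclusion of Theorem~\ref{th:shift} fails.
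\end{Th}

Hence each of the two conclusions is equivalent to \eqref{eq:fat}. The proof is in Section~\ref{s32}.

\section{A-priori bounds}\label{s3}

\subsection{Comparison and the linear flow}\label{s31}

We extend $g$ by $0$ on $[1,+\infty)$. Then $f$ is Lipschitz continuous and $g>0$ on $[0,1)$. We fix $\Lambda$ such that
\[
1-g(s)\leq\Lambda s,\qquad g(s)\leq\Lambda(1-s)\qquad(0\leq s\leq1).
\]
The comparison principle holds for bounded sub- and super-solutions of \eqref{eq:u}. Since $g$ is non-increasing, $ku$ is a super-solution of \eqref{eq:u} for $k\geq1$, and any solution $0\leq z\leq u$ of \eqref{eq:v} is a sub-solution of \eqref{eq:u}. The letters $C,c$ stand for positive constants that may change from line to line.

Let $P_t:=e^{t\J}$. It is the semigroup of the symmetric compound Poisson walk $Y_t$ with jump intensity $J$, and
\[
P_t\psi=e^{-Dt}\psi+G_t*\psi,\qquad G_t:=e^{-Dt}\sum_{n\geq1}\frac{t^n}{n!}J^{*n}.
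\]
The function $G_t(x)$ has a positive lower bound on compact subsets of $(0,+\infty)\times\RR^N$. A Fourier transform shows that $\|G_t\|_\infty\to0$, so that $\|P_tu_0\|_\infty\to0$ as $t\to+\infty$. With $\alpha':=\min(1,\alpha/2)$, we have
\begin{equation}\label{eq:lin}
P_tu_0\leq u(t)\leq e^tP_tu_0,\qquad \EE|Y_t|^{\alpha'}\leq Ct.
\end{equation}
Thus $u>0$ for $t>0$, and $u\to0$ as $|x|\to\infty$, locally uniformly in $t$. Using $u\leq1$ in the ball of radius $e^{s/(2N)}$ and \eqref{eq:lin} outside, we get $e^{-s}\int u(s)\leq Ce^{-cs}$. Hence $I(u)<+\infty$.

Given $\tau,K>0$, there is $C\geq1$ such that $u_0(\cdot+b)\leq Cu(\tau,\cdot)$ for $|b|\leq K$. By comparison,
\begin{equation}\label{eq:H}
u(t,x+b)\leq C(\tau,K)\,u(t+\tau,x)\qquad(t\geq0,\ x\in\RR^N,\ |b|\leq K).
\end{equation}

Condition \eqref{eq:fat} enters the proofs only through the next lemma.

\begin{Lemma}\label{lem:cramer}
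Let $b\in\RR^N$ and $K>0$. If $J$ is fat-tailed, or if $b=0$, then
\[
\inf_{|y-sb|\leq K}G_s(y)\geq e^{-o(s)}\quad\text{as }s\to+\infty.
\]
\end{Lemma}

\begin{proof}
The lower bound in Cram\'er's theorem needs no moment assumption \cite[Corollary 6.1.6]{DZ}. It states that, for $\e>0$,
\[
\liminf_{n\to\infty}\frac1n\ln\PP(|Y_n-nb|<\e n)\geq-\sup_{\lambda\in\RR^N}\big(\lambda\cdot b-\ln\EE e^{\lambda\cdot Y_1}\big).
\]
The supremum vanishes in both cases: by \eqref{eq:fat} in the first one, by symmetry in the second. Take $n=\lfloor(1-\e)s\rfloor$. On the above event, and for large $s$, the walk has to cover a distance at most $(|b|+2)(s-n)$ in the remaining time $s-n$. Chaining the local lower bound on $G$ gives $G_\tau(y)\geq e^{-C\tau}$ for $\tau\geq1$ and $|y|\leq(|b|+2)\tau$. The infimum is therefore at least $e^{-o(s)-C\e s}$, with $\e$ arbitrary.
\end{proof}

\subsection{A benchmark: kernels with an exponential moment}\label{s32}

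\begin{proof}[Proof of Theorem~\ref{th:thin}]
Let $\int Je^{\lambda\omega\cdot x}dx<+\infty$ for some $\lambda>0$ and some unit vector $\omega$. Let $U$ be the solution issued from an even founder $U_0$. Comparison with an exponential yields a speed $c_*$ such that
\begin{equation}\label{eq:finite}
U(t,x)\leq Ce^{-\lambda(\omega\cdot x-c_*t)}.
\end{equation}
By Lemma~\ref{lem:cramer} with $b=0$, there is $s_1$ such that $e^{s_1/2}P_{s_1}\one_{B_1}\geq2$ on $B_1$. Take $\theta>0$ with $g(\theta e^{s_1})\geq1/2$. For $\e\leq\theta$, the solution with datum $\e\one_{B_1}$ then lies above $2\e\one_{B_1}$ at time $s_1$. We iterate this and use \eqref{eq:H}. It follows that $U(t,0)\geq\theta$ for arbitrarily large $t$, and that there is $s_0$ such that
\[
U(t,x)\geq\theta/3\quad\Longrightarrow\quad U(t+s_0,x)\geq\theta.
\]
Fix $\ell$ with $2\ell>c_*s_0$, so large that $U_0(\cdot\pm\ell\omega)$ have disjoint supports. It is impossible that
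\begin{equation}\label{eq:false}
U(t,x+2\ell\omega)\geq\tfrac12U(t,x)-o(1)\quad\text{as $t\to+\infty$, uniformly in }x.
\end{equation}
Indeed, we would get $U(t+ks_0,2k\ell\omega)\geq\theta$ for some $t$ and all integers $k\geq0$, contradicting \eqref{eq:finite}.

Since $I$ is invariant under translations, the conclusion of Theorem~\ref{th:shift} for $U_0$ and $U_0(\cdot+2\ell\omega)$ would imply \eqref{eq:false}. Next, take $v_0=U_0(\cdot+\ell\omega)$ and $u_0=v_0+U_0(\cdot-\ell\omega)$. Then $u$ is even and $v(t,x)+v(t,-x)=u(t,x)$. So $v-pu\to0$ uniformly forces $p=1/2$. But $v(t,x)\leq U(t,x+\ell\omega)$ and $u(t,x)\geq U(t,x-\ell\omega)$, and we obtain \eqref{eq:false} again.
\end{proof}

\subsection{Flatness and a Liouville-type result}

From now on, $J$ is fat-tailed. The following lemma is the contact step of a sliding argument, in the spirit of \cite{BN}.

\begin{Lemma}\label{lem:slide}
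Let $\tau>0$, $a\in\RR^N$ and $k_n\to k\in(1,+\infty)$. Let $w_n$ be positive functions on $[-n,\tau]\times\RR^N$, and set $Z_n(t,x):=k_nw_n(t+\tau,x)-w_n(t,x+a)$. Assume that, with $C$ independent of $n$ and for all $0<s\leq n$,
\begin{itemize}
\item[(i)] $1=w_n(\tau,0)\geq P_s[w_n(\tau-s)](0)$,
\item[(ii)] $w_n(0,a)\leq Cw_n(\tau/2,y)$ for $|y|\leq1$,
\item[(iii)] $Z_n(-s,\cdot)\geq0$ and $Z_n(0,0)\geq e^{-Cs}P_s[Z_n(-s)](0)$.
\end{itemize}
Then $Z_n(0,0)$ does not tend to $0$.
\end{Lemma}

\begin{proof}
Suppose that it does. Then $w_n(0,a)\to k$ and, by (iii), $Z_n(-s,\cdot)\to0$ in $L^1_{loc}$ for each $s>0$. Put
\[
m_{n,j}:=\int_{B_1}w_n(\tau/2-j\tau,\,ja+y)\,dy .
\]
By (ii), $\liminf_nm_{n,0}\geq c>0$. The difference $k_nm_{n,j}-m_{n,j+1}$ is the integral of $Z_n(-\tau/2-j\tau,\cdot)$ over $B_1(ja)$, so it tends to $0$. Hence $\liminf_nm_{n,j}\geq ck^j$ for every $j$. Now (i) and Lemma~\ref{lem:cramer} give
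\[
1\geq ck^j\inf_{B_1(ja)}G_{(j+1/2)\tau}\geq ck^je^{-o(j)},
\]
which is false for large $j$.
\end{proof}

The first consequence is that $u$ grows at least like the flow $\phi_s$ of the ODE $\dot\xi=f(\xi)$.

\begin{Lemma}\label{lem:flat}
For fixed $s\geq0$ and $b\in\RR^N$,
\begin{equation}\label{eq:flat}
u(t+s+1,x)\geq(1-o(1))\,\phi_s\big(u(t,x+b)\big)\quad\text{as $t\to+\infty$, uniformly in }x.
\end{equation}
Moreover, there are $t_0,c_0,c_1>0$ such that
\begin{equation}\label{eq:growth}
u(t+s,x)\geq c_0\min\{1,e^{c_1s}u(t,x)\}\qquad(t\geq t_0,\ s\geq0,\ x\in\RR^N).
\end{equation}
\end{Lemma}

\begin{proof}
Fix $a$, and let $k(t)$ be the least $k\geq1$ such that $u(t,\cdot+a)\leq ku(t+1,\cdot)$. It is finite by \eqref{eq:H}, and non-increasing by comparison. Suppose that its limit is larger than $1$. Take $k_n:=k(n)$ and points $x_n$ with $u(2n,x_n+a)/u(2n+1,x_n)\geq k(2n)-1/n$. Set
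\[
w_n(t,x):=\frac{u(2n+t,x_n+x)}{u(2n+1,x_n)},\qquad\tau:=1.
\]
Condition (i) of Lemma~\ref{lem:slide} holds because $f\geq0$, and (ii) follows from \eqref{eq:H}. The function $Z_n$ is a non-negative multiple of the difference between an ordered super-solution and solution. So $\partial_tZ_n\geq\J Z_n-CZ_n$, which gives (iii). As $Z_n(0,0)\to0$, we have a contradiction. Therefore $k(t)\to1$.

Let $\e_z(t)$ be the least number in $[0,1]$ such that $u(t+1,\cdot+z)\geq(1-\e_z(t))u(t,\cdot)$. We have shown that $\e_z(t)\to0$ for each $z$. Fix $x$, and put $\xi:=u(t,x+b)$ and $\psi:=\min\{\xi,u(t+1,\cdot)\}$. The solution with datum $\psi$ stays below $\phi_s(\xi)$, so its per capita growth rate is at least $g(\phi_s(\xi))$. Consequently
\[
u(t+1+s,x)\geq\frac{\phi_s(\xi)}{\xi}P_s\psi(x)\geq\phi_s(\xi)\big(1-\EE\,\e_{Y_s-b}(t)\big),
\]
and \eqref{eq:flat} follows by dominated convergence.

In particular, there are $s_1,t_0$ such that $u(t+s_1,x)\geq\min\{1/2,2u(t,x)\}$ for $t\geq t_0$. Iterating, and using $\partial_tu\geq-Du$ at intermediate times, we get \eqref{eq:growth}.
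\end{proof}

The second consequence is a statement of Choquet--Deny type \cite{CD}, for which we include the proof.

\begin{Lemma}\label{lem:liouville}
Let $(\Psi_s)_{s\geq1}$ be non-negative Radon measures on $\RR^N$ with $\Psi_s=P_\tau\Psi_{s+\tau}$ for all $s\geq1$, $\tau>0$. Then $\Psi_s=\gamma\,dy$ for a constant $\gamma\geq0$ independent of $s$.
\end{Lemma}

\begin{proof}
Let $\rho\geq0$ be continuous with compact support, and $H(s,\cdot):=\rho*\Psi_s$. Then $H(s)=P_\tau H(s+\tau)$, so $H$ is either zero or positive. Assume that it is positive. Since $\rho(\cdot+b)\leq C(\tau,K)P_\tau\rho$ for $|b|\leq K$, the function $w(t,x):=H(-t,x)$ satisfies \eqref{eq:H} for $t+\tau\leq-1$. Hence $k:=\sup w(t,x+a)/w(t+\tau,x)$ is finite. If $k>1$, translate and normalise $w$ along a maximising sequence. All the hypotheses of Lemma~\ref{lem:slide} hold with $k_n=k$, and $Z_n(0,0)\to0$. So $k\leq1$ for all $a$ and $\tau$. This means that $\sup H(s+\tau,\cdot)\leq\inf H(s,\cdot)$. As $H(s,\cdot)\leq\sup H(s+\tau,\cdot)$, the function $H$ is constant. Since $\rho$ is arbitrary, the lemma follows.
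\end{proof}

\subsection{The descendants of a cube}

We need to know that $u$ is close to $1$ wherever the free walk is likely to be found. The proof is in the Appendix.

\begin{Lemma}\label{lem:bulk}
There is $c_2>0$ such that $(1-u(t,x))\,P_tu_0(x)\leq Ce^{-c_2t}$ for all $t\geq0$, $x\in\RR^N$.
\end{Lemma}

\begin{Prop}\label{prop:cube}
Let $T\geq2$, let $Q$ be a unit cube, and let $z$ solve \eqref{eq:v} for $t>T$ with $z(T)=u(T)\one_Q$. Then
\[
\limsup_{t\to+\infty}\|z(t)\|_\infty\leq C_*e^{-T},
\]
where $C_*$ depends neither on $T$ nor on $Q$.
\end{Prop}

\begin{proof}
Let $b$ be the centre of $Q$. We have $z(T)\leq Cu(1,\cdot-b)$, hence $z(t,x)\leq Cu(t-T+1,x-b)$ by comparison. Fix $\delta\in(0,1)$ with $\Lambda\delta\leq c_2/2$. The ODE satisfies $\phi_{-s}(\xi)\leq C e^{-s}\xi$ for $s\geq0$ and $0\leq\xi\leq1-\delta/2$. Thus \eqref{eq:flat}, with $s=T-2$, provides a time $T_0=T_0(T,Q)$ such that
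\[
z(t,x)\leq C_*e^{-T}u(t,x)\quad\text{whenever }t\geq T_0\text{ and }u(t,x)\leq1-\delta.
\]
The function $Z:=(z-C_*e^{-T}u)_+$ is a sub-solution of \eqref{eq:v}. For $t\geq T_0$, it vanishes unless $g(u)\leq\Lambda\delta$. Together with \eqref{eq:lin} at time $T_0$, this gives $Z(t)\leq C'e^{\Lambda\delta t}P_tu_0$, with $C'$ depending on $T_0$. By Lemma~\ref{lem:bulk}, $\|g(u(s))Z(s)\|_\infty\leq C''e^{-c_2s/2}$. Finally,
\[
Z(t)\leq P_{t-T_0}Z(T_0)+\int_{T_0}^tP_{t-s}\big[g(u(s))Z(s)\big]ds .
\]
The first term, and the integrand for each fixed $s$, are bounded by multiples of $\|P_tu_0\|_\infty$, which tends to $0$. By dominated convergence, $\|Z(t)\|_\infty\to0$.
\end{proof}

\section{Ancestral lineages}\label{s4}

Reading a neutral fraction as the law of an ancestor is a classical device, see for instance \cite{HN,FGP}. Given $(t,x)$, let $(s_i,z_i)$ be a Poisson process on $(0,t]\times\RR^N$ with intensity $ds\,J(z)dz$, and set
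\[
X_s:=x-\sum_{s<s_i\leq t}z_i\qquad(0\leq s\leq t).
\]
We say that the path makes a jump of length $|z_i|$ at time $s_i$. The Feynman--Kac formula reads
\begin{equation}\label{eq:FK}
v(t,x)=\EE_{t,x}\Big[v_0(X_0)\exp\int_0^tg(u(s,X_s))\,ds\Big].
\end{equation}
For an event $E$, let $\mu_{t,x}(E)$ be the right-hand side of \eqref{eq:FK} with $v_0=u_0$, restricted to $E$. The measure $\mu_{t,x}$ has mass $u(t,x)\leq1$. If $E$ depends only on the path up to time $T$, then $\mu_{t,x}(E)$ solves \eqref{eq:v} for $t>T$, and we set
\[
\bar\mu(E):=\limsup_{t\to+\infty}\ \sup_{x\in\RR^N}\mu_{t,x}(E).
\]
The set function $\bar\mu$ is finitely subadditive. Proposition~\ref{prop:cube} says that
\begin{equation}\label{eq:cube}
\bar\mu(X_T\in Q)\leq C_*e^{-T}\quad\text{for every unit cube }Q.
\end{equation}

\subsection{Switching off competition}

If the growth rate were constant, the weight of a path would not depend on the times of its jumps. The next lemma shows that we may put the growth rate equal to $1$ for any subpopulation of small density. The relative error is uniform in $(t,x)$.

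\begin{Lemma}\label{lem:free}
Let $\vartheta_s\in\{0,1\}$ be determined by the jumps in $(0,s]$. Define $\mu^\vartheta_{t,x}$ like $\mu_{t,x}$, with $g(u(s,X_s))$ replaced by $1$ when $\vartheta_s=1$. Then $\mu^\vartheta_{t,x}\geq\mu_{t,x}$, and the mass of the difference is at most
\[
\Lambda\,u(t,x)\int_0^tm(s)\,ds,\qquad\text{where }\ m(s):=e^s\sup_y\EE_{s,y}\big[u_0(X_0)\vartheta_s\big].
\]
\end{Lemma}

\begin{proof}
Write $g_s:=g(u(s,X_s))$, and let $g^\vartheta_s\leq1$ be the modified rate. We have
\begin{align*}
e^{\int_0^tg^\vartheta}-e^{\int_0^tg}&=\int_0^t\vartheta_s(1-g_s)\,e^{\int_0^sg^\vartheta+\int_s^tg}ds\\
&\leq\Lambda\int_0^t\vartheta_se^s\,u(s,X_s)\,e^{\int_s^tg}ds.
\end{align*}
Multiply by $u_0(X_0)$ and average first over the jumps in $(0,s]$. The integrand is then bounded by $m(s)\,\EE_{t,x}[u(s,X_s)e^{\int_s^tg}]=m(s)u(t,x)$.
\end{proof}

\subsection{Counting the jumps}

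We use the ballot theorem \cite{T} in the following form. Let $a,\kappa>0$, let $k$ points be independent and uniform in $(0,(k+a)/\kappa)$, and let $\NN(s)$ count those in $(0,s]$. Then
\begin{equation}\label{eq:ballot}
\PP\big(\NN(s)+a>\kappa s\ \text{ for all }s<(k+a)/\kappa\big)=\frac a{k+a}.
\end{equation}

\begin{Lemma}\label{lem:count}
Let $\NN(s)$ be the number of jumps in $(0,s]$ that belong to a Borel set $A\subset\RR^N$. Let $\kappa,\theta>0$ satisfy $\theta\kappa\geq2+(e^\theta-1)\int_AJ$. Then
\[
\bar\mu\big(\NN(T)\geq2\kappa T\big)\leq C(1+e^\theta)\,e^{-\kappa T/6}\qquad(T>0),
\]
where $C$ depends only on $\Lambda$.
\end{Lemma}

\begin{proof}
The exponential Markov inequality gives
\begin{equation}\label{eq:chernoff}
e^s\,\PP(\NN(s)+1>\kappa s)\leq e^{\theta-s}.
\end{equation}
Put $\tau_k:=(k+1)/\kappa$. For $\tau_k\leq t$, define
\[
\nu_k:=\EE_{t,x}\Big[u_0(X_0)\,e^{\tau_k+\int_{\tau_k}^tg}\,;\ \NN(\tau_k)=k\Big].
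\]
The weight in this expectation does not depend on the times of the $k$ counted jumps. Given all the other data, these times are independent and uniform in $(0,\tau_k)$.

Let $\tau$ be the first time at which $\NN(s)+1\leq\kappa s$. It is one of the $\tau_k$, and then $\NN(\tau_k)=k$. Take $\vartheta_s:=\one_{\{s<\tau\}}$. By \eqref{eq:ballot}, $\mu^\vartheta_{t,x}(\tau=\tau_k)=\nu_k/(k+1)$. These events are disjoint, so Lemma~\ref{lem:free} and \eqref{eq:chernoff} yield
\begin{equation}\label{eq:sumnu}
\sum_k\frac{\nu_k}{k+1}\leq1+\Lambda e^\theta .
\end{equation}

On the event $\{\NN(T)\geq2\kappa T\}$, let $\tau'$ be the first time after $T$ at which $\NN(s)+1\leq\kappa s$. The paths for which this does not happen by time $t$ have mass at most $e^{\theta-t}$, by \eqref{eq:chernoff}. Otherwise $\tau'=\tau_k$ for some $k\geq2\kappa T$. Let $b_k$ be a binomial variable with parameters $k$ and $T/\tau_k$. Its mean is less than $\kappa T$. We bound $g$ by $1$ on $(0,\tau_k)$ and apply \eqref{eq:ballot} on $(T,\tau_k)$, with $a=\NN(T)+1-\kappa T$. This gives
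\begin{align*}
\mu_{t,x}\big(\NN(T)\geq2\kappa T,\ \tau'=\tau_k\big)&\leq\nu_k\,\EE\Big[\frac{b_k+1-\kappa T}{k+1-\kappa T}\,;\ b_k\geq2\kappa T\Big]\\
&\leq\frac{2\nu_k}{k+1}\,\EE\big[b_k+1\,;\ b_k\geq2\kappa T\big].
\end{align*}
The last expectation is at most $Ce^{-\kappa T}\EE e^{0.6b_k}\leq Ce^{(e^{0.6}-2)\kappa T}\leq Ce^{-\kappa T/6}$. We sum over $k$ and use \eqref{eq:sumnu}.
\end{proof}

Let $\NN_R(T)$ be the number of jumps longer than $R$ in $(0,T]$, so that $\NN_0(T)$ is the total number. Taking $A=\RR^N$, $\theta=1$ and $\kappa=2+2D$, we get
\begin{equation}\label{eq:all}
\bar\mu\big(\NN_0(T)\geq(4+4D)T\big)\leq Ce^{-cT}.
\end{equation}
Taking $A=\{|z|>R\}$ and $\theta=3/\kappa$, we find for every $\kappa>0$ constants $R_\kappa,C_\kappa$ such that
\begin{equation}\label{eq:rare}
\bar\mu\big(\NN_R(T)\geq2\kappa T\big)\leq C_\kappa e^{-\kappa T/6}\qquad(R\geq R_\kappa).
\end{equation}

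\subsection{The single long jump}

Fix $\beta>0$ and $q>1$ such that
\[
N\beta<1<q^2<(N+\alpha)\beta,
\]
and put $r_T:=e^{\beta T}$. For $R\geq r_T$, let $\GG_T(R)$ be the following event: there are at most $(4+4D)T$ jumps in $(0,T]$, exactly one of them is longer than $R$, and none of the others is longer than $r_T$.

\begin{Prop}\label{prop:one}
There are $C,c>0$ such that, for all $T\geq1$,
\[
\limsup_{R\to+\infty}\ \bar\mu\big(\GG_T(R)^c\big)\leq\eta_T:=Ce^{-cT}.
\]
\end{Prop}

\begin{proof}
We may assume that $T$ is large. In view of \eqref{eq:all}, three possibilities have to be excluded.

\smallskip
\emph{Step 1. No jump is longer than $r_T$.}
Suppose moreover that there are at most $(4+4D)T$ jumps. Since $X_0\in\operatorname{supp}u_0$, the point $X_T$ lies in a ball of radius $CTr_T$. This ball is covered by $CT^Ne^{N\beta T}$ unit cubes. From \eqref{eq:cube}, \eqref{eq:all} and $N\beta<1$, we deduce
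\begin{equation}\label{eq:step1}
\bar\mu\big(\NN_{r_T}(T)=0\big)\leq Ce^{-cT}.
\end{equation}

\emph{Step 2. Some jump has its length in $(r_T,R]$.}
Call a jump \emph{medium} if its length is in $(r_T,r_{qT}]$, and \emph{large} if it is longer than $r_{qT}$. Let $E_T$ be the event that a medium jump occurs in $(0,T]$. We show that $\bar\mu(E_T)\leq Ce^{-cT}$, by rearranging such paths into paths that are excluded by Step~1.

Put $S:=q^2T$. Let $F$ be the event that there is a medium jump in $(0,1]$ and no large jump in $(0,qT]$. By \eqref{eq:step1} at time $qT$, $\bar\mu(F)\leq Ce^{-cT}$. Let $\mu'_{t,x}\geq\mu_{t,x}$ be the measure obtained by replacing $g$ with $1$ on the whole of $(0,S]$. Take $\vartheta_s=1$ if $1\leq s\leq S$ and there is a medium jump in $(0,1]$, and $\vartheta_s=0$ otherwise. Bounding $\vartheta_s$ by the number of these jumps and using \eqref{eq:J}, we get
\[
m(s)\leq e^S\big\|(J\one_{\{|z|>r_T\}})*P_su_0\big\|_\infty\leq Ce^{q^2T}r_T^{-N-\alpha}\leq Ce^{-cT}.
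\]
On $F$ the weights of $\mu'$ and $\mu^\vartheta$ differ only on $(0,1]$, so $\mu'_{t,x}(F)\leq e\,\mu^\vartheta_{t,x}(F)$. Lemma~\ref{lem:free} then gives
\[
\limsup_{t\to+\infty}\ \sup_x\mu'_{t,x}(F)\leq Ce^{-c'T}\quad\text{for some }c'>0.
\]
Let $E'$ be the event that $(0,S]$ contains at least one medium jump and at most $2\kappa S$ large ones. Under $\mu'_{t,x}$, given the jump vectors in $(0,S]$ and the path after $S$, the times of these jumps are independent and uniform in $(0,S]$. On $E'$, the conditional probability of $F$ is therefore at least $S^{-1}(1-1/q)^{2\kappa S}$. Hence
\[
\mu_{t,x}(E')\leq\mu'_{t,x}(E')\leq S\,(1-1/q)^{-2\kappa S}\mu'_{t,x}(F).
\]
We fix $\kappa$ so small that $(1-1/q)^{-2\kappa q^2}\leq e^{c'/2}$, and obtain $\bar\mu(E')\leq Ce^{-cT}$. The event $E_T\setminus E'$ is controlled by \eqref{eq:rare} at time $S$, because $r_{qT}\geq R_\kappa$ for large $T$. This proves the bound on $E_T$.

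A path that has a jump of length in $(r_T,R]$ during $(0,T]$ belongs to $E_{q^jT}$ for one of finitely many $j\geq0$. Whatever $R$, these paths thus contribute at most $\sum_jCe^{-cq^jT}\leq Ce^{-cT}$.

\smallskip
\emph{Step 3. Two jumps are longer than $R$.}
Fix $\kappa>0$ and $S>T$. Take $\vartheta_s=1$ if $s\leq S$ and $\NN_R(s)\geq1$, and $\vartheta_s=0$ otherwise. As in Step~2, $m(s)\leq CSe^SR^{-N-\alpha}$. So the mass of $\mu^\vartheta_{t,x}$ is at most $1+o(1)$ as $R\to+\infty$, uniformly in $(t,x)$. Let $s_1$ be the time of the first jump longer than $R$. The weight of $\mu^\vartheta_{t,x}$ does not depend on the times of the other such jumps in $(s_1,S]$. Given all the remaining data, these times are independent and uniform in $(s_1,S]$. If $s_1\leq T$, each of them falls before $T$ with probability at most $T/S$. With \eqref{eq:rare}, we conclude that
\[
\limsup_{R\to+\infty}\bar\mu\big(\NN_R(T)\geq2\big)\leq2\kappa T+C_\kappa e^{-\kappa S/6}.
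\]
We let $S\to+\infty$, then $\kappa\to0$, and the left-hand side vanishes.
\end{proof}

\section{Convergence}\label{s5}

\subsection{The influence of the early population}

Both theorems follow from one statement about linear equations. Let $V$ be a bounded continuous function on $[0,+\infty)\times\RR^N$ such that
\begin{equation}\label{eq:V}
V\leq g(u),\qquad V(t,x)\to1\ \text{ as $|x|\to\infty$, locally uniformly in $t$}.
\end{equation}
Let $t_n\to+\infty$ and $x_n\in\RR^N$. For a bounded function $\psi$ and $t_n>T$, we denote by $K^T_n[\psi]$ the value at $(t_n,x_n)$ of the solution of
\begin{equation}\label{eq:w}
\partial_tw=\J w+Vw\quad(t>T),\qquad w(T)=\psi .
\end{equation}
In this section, $S$ and $T$ are positive integers.

\begin{Prop}\label{prop:main}
There are a subsequence and a number $\gamma\geq0$ such that every fraction $v$ of $u$ satisfies
\[
\lim_{S\to+\infty}\ \limsup_{n\to\infty}\big|K^S_n[v(S)]-\gamma I(v)\big|=0 .
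\]
Suppose that $\hat u$ is a second solution, issued from a founder at a time $-\sigma\leq0$, and that $V\leq g(\hat u)$. Then the same subsequence and the same $\gamma$ can be used for $\hat u$, with the time integral in \eqref{eq:I} starting at $-\sigma$.
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:one} and a diagonal argument, any sequence $R_n$ that tends to $+\infty$ slowly enough satisfies
\begin{equation}\label{eq:Rn}
\limsup_{n\to\infty}\mu_{t_n,x_n}\big(\GG_T(R_n)^c\big)\leq\eta_T\quad\text{for all }T.
\end{equation}
We call a jump \emph{long} if it is longer than $R_n$, and we put $J_n:=J\one_{\{|z|>R_n\}}$. Define measures $\Phi_n^T$ and continuous functions $W_T$ by
\[
\int\psi\,d\Phi^T_n:=e^TK^T_n[J_n*\psi],\qquad W_T:=\int_0^Te^{-s}P_{T-s}v(s)\,ds .
\]
Note that $\int W_T\,dy\nearrow I(v)$ as $T\to+\infty$. Since $V\leq g(u)$, any event $E$ that depends on the path up to time $S$ satisfies
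\begin{equation}\label{eq:dom}
K^S_n[\mu_{S,\cdot}(E)]\leq\mu_{t_n,x_n}(E)\leq1 .
\end{equation}

\emph{Step 1. Lower bounds.}
Let $B$ be an open ball containing the support of $u_0$. Let $P^B_t$ be the semigroup of the walk killed on leaving $B$, and let $v^B$ be given by \eqref{eq:FK} restricted to the paths that stay in $B$. Set
\[
W^B_T:=\int_0^Te^{-s}P^B_{T-s}v^B(s)\,ds.
\]
This function is continuous in $B$ and zero outside, hence lower semi-continuous. It increases to $W_T$ as $B$ increases to $\RR^N$. For $v=u$, it is positive in $B$.

On $[0,S]\times(B+z)$, both $V$ and $g(u)$ are $1+o(1)$ as $n\to\infty$, uniformly in $|z|>R_n$. So, for $\psi\geq0$, the solution of \eqref{eq:v} or \eqref{eq:w} that equals $J_n*\psi$ at a time $s\leq S$ is at least $(1-o(1))e^{S-s}J_n*P^B_{S-s}\psi$ at time $S$. Applied to \eqref{eq:w}, this gives
\begin{equation}\label{eq:super}
\int\psi\,d\Phi^T_n\geq(1-o(1))\int P^B_{S-T}\psi\,d\Phi^S_n\qquad(T\leq S).
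\end{equation}
Next, keep in \eqref{eq:FK} only the paths that stay in $B$ up to a long jump $z$, and in $B+z$ afterwards. For large $n$ they have no other long jump, so none of them is counted twice. We get $v(S)\geq(1-o(1))e^SJ_n*W^B_S$, whence
\begin{equation}\label{eq:lower}
1\geq K^S_n[v(S)]\geq(1-o(1))\int W^B_S\,d\Phi^S_n .
\end{equation}
With $v=u$, this shows that the measures $\Phi^S_n$ are locally bounded. Along a subsequence, they converge vaguely to Radon measures $\Phi^S$, for all $S$. We let $n\to\infty$, then $B\nearrow\RR^N$, in \eqref{eq:super} and \eqref{eq:lower}. Since $J$ is even, we find
\begin{equation}\label{eq:limit}
\Phi^T\geq P_{S-T}\Phi^S,\qquad 1\geq\liminf_{n\to\infty}K^S_n[v(S)]\geq\int W_S\,d\Phi^S .
\end{equation}

\emph{Step 2. Definition of $\gamma$.}
For real $s\geq1$, the measures $P_{S-s}\Phi^S$, $S\geq s$, are non-increasing in $S$ by \eqref{eq:limit}. They are locally finite, because $P_\tau\leq e^DP_1$ for $0\leq\tau\leq1$. Their limits $\Psi_s$ satisfy $\Psi_s=P_\tau\Psi_{s+\tau}$, by dominated convergence. Lemma~\ref{lem:liouville} provides $\gamma\geq0$ such that
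\begin{equation}\label{eq:gamma}
P_{S-T}\Phi^S\searrow\gamma\,dy\quad\text{as }S\to+\infty,\quad\text{for every }T.
\end{equation}
In particular $\Phi^S\geq\gamma\,dy$, and \eqref{eq:limit} yields
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}K^S_n[v(S)]\geq\gamma\int W_S\,dy .
\end{equation}

\emph{Step 3. Upper bound.}
Let $T<S$. On $\GG_T(R_n)\cap\GG_S(R_n)$, there is a single long jump $z$ in $(0,S]$, and it occurs at a time $s\leq T$. The other jumps are bounded in number and in length. So, if $X_0\in\operatorname{supp}u_0$, the point $X_S-z$ lies in a ball that does not depend on $n$. Let $0\leq\chi\leq1$ be continuous, compactly supported and equal to $1$ on this ball. We bound $g$ by $1$ after time $s$ and integrate over $(s,z)$. The contribution of these paths to $v(S)$ is at most
\[
\int_0^Te^{S-s}J_n*\big[\chi P_{S-s}v(s)\big]ds=e^SJ_n*\big[\chi P_{S-T}W_T\big].
\]
The remaining paths are controlled by \eqref{eq:Rn} and \eqref{eq:dom}, since $v_0\leq u_0$. By vague convergence,
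\[
\limsup_{n\to\infty}K^S_n[v(S)]\leq\int W_T\,d\big(P_{S-T}\Phi^S\big)+\eta_T+\eta_S .
\]
By \eqref{eq:limit}, $W_T$ is integrable with respect to $\Phi^T$. So \eqref{eq:gamma} and dominated convergence show that the right-hand side tends to $\gamma\int W_T\,dy+\eta_T$ as $S\to+\infty$. Letting $T\to+\infty$ and recalling \eqref{eq:liminf}, we obtain the first assertion.

For the second one, we choose $R_n$ so that \eqref{eq:Rn} holds for both solutions, the jumps of the second one being counted from time $-\sigma$. The measures $\Phi^T_n$ depend only on $V$, $(t_n,x_n)$ and $R_n$, so $\gamma$ is the same. The above estimates apply to $\hat u$, with the integral that defines $W_T$ starting at $-\sigma$.
\end{proof}

\subsection{Proof of the main results}\label{s52}

\begin{proof}[Proof of Theorem~\ref{th:mix}]
Let $t_n\to+\infty$ and $x_n\in\RR^N$ be arbitrary, and take $V=g(u)$. Then $K^S_n[v(S)]=v(t_n,x_n)$ for every $S$. By Proposition~\ref{prop:main}, along a subsequence,
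\[
v(t_n,x_n)\to\gamma I(v),\qquad u(t_n,x_n)\to\gamma I(u).
\]
So $v(t_n,x_n)-pu(t_n,x_n)\to0$ along this subsequence, and the uniform convergence follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shift}]
Exchanging the two solutions if necessary, we assume that $\sigma\geq0$. The function $\hat u(t,x):=\tilde u(t+\sigma,x)$ starts at time $-\sigma$, and
\[
\int_{-\sigma}^{+\infty}e^{-s}\int\hat u(s,y)\,dy\,ds=e^\sigma I(\tilde u)=I(u).
\]
The difference $u-\hat u$ solves \eqref{eq:w} with $V:=\int_0^1f'(\theta u+(1-\theta)\hat u)\,d\theta$. Where $u\neq\hat u$, we have
\[
V=g(u)+\hat u\,\frac{g(u)-g(\hat u)}{u-\hat u}\leq g(u),
\]
and elsewhere $V=f'(u)\leq g(u)$. In the same way, $V\leq g(\hat u)$. Moreover $V\to f'(0)=1$ as $|x|\to\infty$, locally uniformly in $t$. For any sequence $(t_n,x_n)$ with $t_n\to+\infty$ and any $S$,
\[
u(t_n,x_n)-\hat u(t_n,x_n)=K^S_n[u(S)]-K^S_n[\hat u(S)].
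\]
By Proposition~\ref{prop:main}, the left-hand side tends to $\gamma I(u)-\gamma I(u)=0$ along a subsequence.
\end{proof}

\section{Discussion}\label{s6}

Within the class \eqref{eq:J}--\eqref{eq:g}, a single property of the kernel decides whether every invasion is genetically mixed, namely the absence of exponential moments. The finer features of the tail determine how fast the population spreads, but they do not change the form of the limit.

The formula for $p$ has a direct interpretation. At time $s$, a fraction emits long-distance migrants in proportion to its mass. A migrant lands in an empty habitat, where its descendants multiply at the maximal rate $1$. Leaving at time $s$ rather than at time $0$ therefore costs a factor $e^{-s}$. The composition of the whole invasion is thus decided during the first few generations. Every part of the founder contributes, including those far from its edge. Since the weight $e^{-s}$ does not depend on the destination, no sector can form.

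The same discount appears in the extremes of branching random walks with regularly varying steps \cite{D,BHR}, which are also produced by a single big jump. There, this principle comes from the regularity of the tail. Under \eqref{eq:fat} alone, the free walk may well need several big jumps to reach a distant point. Proposition~\ref{prop:one} shows that only one of them takes place in a given initial period.

We have not obtained a rate of convergence. The monotonicity of $g$ is used throughout Section~\ref{s3}, so Allee effects are not covered. Neither are singular kernels or front-like initial data. Finally, the model is deterministic. In finite populations, genetic drift competes with the mechanism described here, and the outcome depends on the exponent of the tail \cite{PH}.

\section*{Appendix}

We prove Lemma~\ref{lem:bulk}, using \eqref{eq:lin}, \eqref{eq:H} and \eqref{eq:growth}.

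\smallskip
\emph{Step 1.} We claim that there are $C_1,c_3>0$ such that, for $t\geq t_0$ and $m\geq1$,
\[
u(t,y)\geq e^{-m}\quad\Longrightarrow\quad1-u(t',y)\leq Ce^{-c_3m}\ \text{ for all }t'\geq t+C_1m .
\]
By \eqref{eq:H}, $u(t+1,\cdot)\geq ce^{-m}$ on $B_1(y)$. For $0\leq\tau\leq m$, set
\[
A_\tau:=\big\{z:\ \PP(|Y_\tau-z|<1)\geq e^{-(N+1)m}\big\}.
\]
If $z\in A_\tau$, then $u(t+1+\tau,y+z)\geq ce^{-(N+2)m}$. By \eqref{eq:growth}, if $C_1$ is large enough,
\[
u(t'',y+z)\geq c_0\quad\text{for all }t''\geq t+(C_1-1)m .
\]
Cover the ball $B_{e^m}$ with $Ce^{Nm}$ cubes of diameter less than $1$. A cube that is not contained in $A_\tau$ has probability less than $e^{-(N+1)m}$ for $Y_\tau$. With \eqref{eq:lin}, this gives
\[
\PP(Y_\tau\notin A_\tau)\leq Cme^{-\alpha'm}+Ce^{-m}.
\]
Let $b:=\inf_{c_0\leq s<1}f(s)/(1-s)$, which is positive by \eqref{eq:g}. The function $\zeta:=1-u$ satisfies $\partial_t\zeta\leq\J\zeta-b\zeta+b\one_{\{u<c_0\}}$. Duhamel's formula on $[t'-m,t']$ yields
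\[
\zeta(t',y)\leq e^{-bm}+\int_0^mbe^{-b\tau}\,\PP(Y_\tau\notin A_\tau)\,d\tau\leq Ce^{-c_3m},
\]
as claimed.

\smallskip
\emph{Step 2.} Fix $0<\e\leq\min\{1/2,1/(4DC_1)\}$. In the expansion of $P_s$ in powers of $J$, the terms with more than $(1+\e)Ds$ jumps have total mass at most $e^{-D\e^2s/3}$. For $n\leq(1+\e)Ds$, the ratio of the coefficients of $J^{*n}$ in $P_s$ and in $P_{(1-\e)s}$ is $e^{-\e Ds}(1-\e)^{-n}\leq e^{3D\e^2s}$. Hence
\[
P_su_0\leq e^{-D\e^2s/3}+e^{3D\e^2s}\,u((1-\e)s,\cdot).
\]
Let $s$ be large, and suppose that $P_su_0(y)\geq e^{-D\e^2s/4}$. Then $u((1-\e)s,y)\geq e^{-m}$ with $m:=4D\e^2s$. Since $C_1m\leq\e s$, Step~1 gives $1-u(s,y)\leq Ce^{-c_3m}$. At every point, one of the two factors $P_su_0$ and $1-u(s)$ is therefore exponentially small in $s$, and both are at most $1$. This proves the lemma.\qed

\end{document}
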